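\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hilb}{\mathcal{H}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{a^\dag}
\newcommand{\Psie}{\Psi_{\mathrm{e}}}
\newcommand{\Psig}{\Psi_{\mathrm{g}}}
\newcommand{\Phie}{\Phi_{\mathrm{e}}}
\newcommand{\Phig}{\Phi_{\mathrm{g}}}
\newcommand{\we}{\omega_{\mathrm{e}}}
\newcommand{\wt}{\tilde{\omega}_{\mathrm{e}}}
\newcommand{\Ht}{\tilde{H}_{f,\wt}}
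\newcommand{\St}{\tilde{\mathcal{S}}}
\newcommand{\Gt}{\tilde{\mathcal{G}}_{f,\wt}}

\title{\textbf{Renormalization of the rotating-wave spin-boson model\\by pointwise domination}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rotating-wave spin-boson model has a self-adjoint realization, with explicit domain and resolvent, even for form factors so singular that the excitation energy must be renormalized. We give a short, self-contained proof of this theorem of Lonigro. It covers every coupling constant and every form factor $f$ with $f/\omega$ square-integrable, and it yields norm resolvent convergence of the regularized models. The only estimate needed is a Cauchy--Schwarz bound on the annihilation operator: the renormalized self-energy is dominated, pointwise, by an expression which this bound already controls. Self-adjointness, semiboundedness and convergence then come from a single Neumann series.
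\end{abstract}

\section{Introduction}

A two-level atom exchanging quanta with a boson field is one of the basic examples of an open quantum system~\cite{leggett}, and the prototype of the generalized spin-boson (GSB) models of Arai and Hirokawa~\cite{arai}. If one retains only the processes that conserve the number of excitations, one obtains the rotating-wave spin-boson model, a close relative of the Lee model~\cite{lee}. It acts on two copies of the Fock space $\fock$ as
\begin{equation}\label{eq:regular}
H_{f,\we}=\begin{pmatrix}\we+K&\lambda\,a(f)\\ \lambda\,\ad(f)&K\end{pmatrix},\qquad K=\dd\Gamma(\omega).
\end{equation}
Here $\omega\geq m>0$ is the dispersion relation, $\we\in\mathbb{R}$ the excitation energy, $\lambda\in\mathbb{R}$ the coupling constant, and $f$ the form factor. Pointlike couplings lead to form factors outside the single-particle space $\hilb$, and thus to the larger spaces $\hilb_{-s}$ defined by
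\begin{equation}
\|f\|_{-s}^2=\int\frac{|f(p)|^2}{\omega(p)^s}\,\dd\mu(p)<\infty.
\end{equation}

Lonigro constructed the model for $f\in\hilb_{-1}$~\cite[Theorem~5.5]{lonigro} and, after renormalizing $\we$, for $f\in\hilb_{-s}$ with $s\leq2$~\cite[Theorem~6.6]{lonigro}. The latter theorem gives the domain and the resolvent, and shows that regular models converge to the singular one in the strong resolvent sense. It assumes a decay condition involving a second exponent $r\in[s-1,1]$, and small $\lambda$ if $r=1$.

Hinrichs, Lampart and Valent\'in Mart\'in~\cite{hlv} removed both restrictions and obtained norm resolvent convergence, within a study of a wider class of GSB models. Their proof, which is the closest to ours, uses the method of interior-boundary conditions~\cite{ls}. They bound the two parts of the normal-ordered self-energy relative to $K$, prove a factorization of the Hamiltonian, and apply perturbation theory. At $s=2$ the last step requires $\|\lambda f\|_{-2}<1/2$, so the form factor is cut at an auxiliary energy and its low-energy part is restored by a further perturbation. Alvarez, Lill, Lonigro and Valent\'in Mart\'in~\cite{allv} treat all GSB models with commuting transition matrices, obtaining the operator as a Friedrichs extension from a space of dressed vectors. Cacciapuoti, Muscolino, Noja and Posilicano~\cite{cmnp} derive the domain and the resolvent of a three-dimensional Lee model from the abstract theory of~\cite{posilicano}.

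Our aim is a simpler proof. For all $f\in\hilb_{-2}$ and all $\lambda\in\mathbb{R}$ we will show that:
\begin{itemize}
\item the operator of~\cite[Theorem~6.6]{lonigro} is self-adjoint and bounded from below, and has the resolvent stated there (Theorem~\ref{thm:main});
\item it is the norm resolvent limit of regular models (again Theorem~\ref{thm:main});
\item the results of~\cite{lonigro} for $f\in\hilb_{-1}$ and for the excitation sectors follow as special cases (Corollary~\ref{cor}).
\end{itemize}
We claim no novelty for these statements. The simplification comes from treating creation and annihilation operators as formulas acting on measurable functions, and it has three parts.
\begin{itemize}
\item Taking moduli bounds the exchange part of the self-energy by $(K+\nu)^{-1}\ad(|f|)\,a(|f|)$, with $\nu>0$. The standard bound on $a(f)$, used twice, then takes the place of a separate kernel estimate.
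\item All bounds are expressed by one norm $[f]_\nu$, which tends to zero as $\nu\to\infty$. No exponents, smallness assumptions or splittings of $f$ are needed, and $s=2$ is not a special case.
\item The Hamiltonian is written without any spectral parameter, so no resolvent identities have to be verified. Its symmetry is inherited from the regular case, by the same continuity argument that proves convergence.
\end{itemize}

Several ingredients are borrowed. The bound on $a(f)$ is a weighted form of Nelson's~\cite{nelson}, and Lemma~\ref{lemma:self} is a counterpart of the relative bounds in~\cite[Section~3.1]{hlv}. The positivity of the kernels involved was used in~\cite{lampart} for Perron--Frobenius arguments. Extending the annihilation operator by a subtraction is the idea behind~\cite{ls}, and the bracket in Eq.~\eqref{eq:ham} is a component of the displaced annihilation operator of~\cite{allv}. The description~\eqref{eq:dom} of the domain and the triangular factorization appear in~\cite{cmnp}; see also~\cite{rajeev}. No result of these works is used in our proof.

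The paper has the following plan:
\begin{itemize}
\item Section~\ref{sec:fock} fixes the pointwise formalism;
\item Section~\ref{sec:sing} contains the bound on singular creation and annihilation operators;
\item Section~\ref{sec:model} constructs the renormalized model and proves the theorem.
\end{itemize}
A few comments on its scope close the paper.

\medskip
\textbf{Nomenclature}. Throughout, $(X,\mu)$ is a $\sigma$-finite measure space, $\hilb=L^2_\mu(X)$, and $\omega:X\to[m,\infty)$ is measurable. Scalar products are antilinear in the first entry, and $|\cdot|$ is always the pointwise modulus. Relations between functions hold almost everywhere. We have continuous inclusions $\hilb\subset\hilb_{-s}\subset\hilb_{-2}$ for $0\leq s\leq2$. They are dense, as one sees by truncating $f$ to the sets $\{\omega\leq i\}$, $i\in\mathbb{N}$.

\section{Preliminaries: pointwise operators on Fock space}\label{sec:fock}

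By a \textit{wavefunction} we mean a measurable function $\Psi$ on $\bigsqcup_{n\geq0}X^n$ which is symmetric on each $X^n$; the set $X^0$ is a point of unit mass. The square-integrable wavefunctions form the Fock space $\fock$. On any wavefunction, $K$ acts as multiplication by $\sum_j\omega(k_j)$, and we set
\begin{equation}
\D(K)=\{\Psi\in\fock:K\Psi\in\fock\},\qquad R(z)=\frac{1}{K-z},\quad z\in\mathbb{C}\setminus[0,\infty).
\end{equation}

\begin{definition}
Given a wavefunction $\Psi$ and a measurable function $f$ on $X$, let
\begin{align}
(a_p\Psi)(k_1,\dots,k_n)&=\sqrt{n+1}\,\Psi(k_1,\dots,k_n,p),\\
a(f)\Psi&=\int\overline{f(p)}\,a_p\Psi\,\dd\mu(p),\label{eq:a}\\
(\ad(f)\Psi)(k_1,\dots,k_n)&=\frac{1}{\sqrt{n}}\sum_{j=1}^nf(k_j)\,\Psi(k_1,\dots,\widehat{k_j},\dots,k_n).
\end{align}
The hat marks an omitted variable, $\ad(f)\Psi$ vanishes on $X^0$, and $a(f)\Psi$ is defined wherever the integral converges absolutely.
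\end{definition}

Direct substitution gives, for any function $F$, the pointwise identities
\begin{equation}\label{eq:ccr}
a_pF(K)=F(K+\omega(p))\,a_p,\qquad a_p\,\ad(f)=f(p)+\ad(f)\,a_p.
\end{equation}
By the symmetry of wavefunctions and the Fubini--Tonelli theorem,
\begin{equation}\label{eq:dual}
\langle\Phi,\ad(f)\Psi\rangle=\langle a(f)\Phi,\Psi\rangle
\end{equation}
whenever $f,\Phi,\Psi$ are nonnegative, or whenever $\langle a(|f|)|\Phi|,|\Psi|\rangle<\infty$.

For $f\in\hilb$, it is standard that $a(f)$ and $\ad(f)$ map $\D(K)$ into $\fock$~\cite[Section~X.7]{rs2}. Eq.~\eqref{eq:regular} then defines a symmetric operator on $\D(K)\oplus\D(K)$, which we call the \textit{regular} model.

\section{A bound on singular creation and annihilation operators}\label{sec:sing}

For $f\in\hilb_{-2}$ and $\nu>0$, define
\begin{equation}\label{eq:norm}
[f]_\nu^2=\int\frac{|f(p)|^2}{\omega(p)\,(\omega(p)+\nu)}\,\dd\mu(p).
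\end{equation}
For fixed $\nu$ this norm is equivalent to $\|\cdot\|_{-2}$. For fixed $f$ it decreases to zero as $\nu\to\infty$, by dominated convergence.

\begin{lemma}\label{lemma:a}
Let $f\in\hilb_{-2}$ and $\nu>0$. For $\Phi\in\D(K)$, the integral $a(f)\Phi$ converges absolutely almost everywhere, and
\begin{equation}\label{eq:nelson}
\|a(f)\Phi\|\leq[f]_\nu\,\|(K+\nu)\Phi\|.
\end{equation}
For $z\in\mathbb{C}\setminus[0,\infty)$, the operator $R(z)\ad(f)$ is bounded on $\fock$ and is the adjoint of $a(f)R(\bar z)$. In particular, $\|R(-\nu)\ad(f)\|\leq[f]_\nu$.
\end{lemma}

\begin{proof}
Let $w=\omega(\omega+\nu)$. The Cauchy--Schwarz inequality in $p$ and the symmetry of $\Phi$ give
\begin{equation}
\bigl\|a(|f|)|\Phi|\bigr\|^2\leq[f]_\nu^2\int w(p)\|a_p\Phi\|^2\,\dd\mu(p)=[f]_\nu^2\sum_{n\geq1}\int_{X^n}\sum_{j=1}^nw(k_j)\,|\Phi|^2\,\dd^n\mu.
\end{equation}
Since $\sum_jw(k_j)\leq\bigl(\sum_j\omega(k_j)+\nu\bigr)^2$, the first claim follows. Next, let $\Phi,\Psi\in\fock$. By Eqs.~\eqref{eq:dual} and~\eqref{eq:nelson},
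\begin{equation}
\bigl\langle|\Phi|,|R(z)\ad(f)\Psi|\bigr\rangle\leq\bigl\langle a(|f|)\,|R(\bar z)\Phi|,|\Psi|\bigr\rangle\leq[f]_\nu\,\|(K+\nu)R(\bar z)\|\,\|\Phi\|\,\|\Psi\|.
\end{equation}
As $\Phi$ is arbitrary, $R(z)\ad(f)\Psi\in\fock$. Eq.~\eqref{eq:dual} now applies without moduli and gives the adjoint relation.
\end{proof}

In~\cite{lonigro} the singular creation operator is defined as the adjoint of the map~\eqref{eq:a} on a scale of Hilbert spaces. By Lemma~\ref{lemma:a}, the expression $R(z)\ad(f)$ has the same meaning there and here.

\section{The renormalized model with $f\in\hilb_{-2}$}\label{sec:model}

\subsection{Heuristics}

Apply the matrix~\eqref{eq:regular} to a pair $(\Psie,\Psig)$. For the lower component to be square-integrable, $a_p\Psig$ has to behave like $-\lambda f(p)\Psie/\omega(p)$ at large $\omega(p)$. The integral $a(f)\Psig$ in the upper component then diverges like $-\lambda\|f\|_{-1}^2\Psie$. This suggests writing $\we=\wt+\lambda^2\|f\|_{-1}^2$ and moving the counterterm \textit{under the integral sign}, where the cancellation can take place.

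\subsection{The self-energy and the Hamiltonian}

For $f,h\in\hilb_{-2}$ and $z\in\mathbb{C}\setminus[0,\infty)$, we define the renormalized self-energy by
\begin{equation}\label{eq:self}
\St_{f,h}(z)\Psi=\int\overline{f(p)}\left(a_pR(z)\ad(h)\Psi-\frac{h(p)}{\omega(p)}\Psi\right)\dd\mu(p),\qquad\St_f=\St_{f,f}.
\end{equation}
By Eq.~\eqref{eq:ccr}, the bracket equals
\begin{equation}\label{eq:bracket}
\frac{1}{K+\omega(p)-z}\,\ad(h)\,a_p\Psi\;-\;\frac{h(p)}{\omega(p)}\,\frac{K-z}{K+\omega(p)-z}\,\Psi.
\end{equation}
For $h=f$, these two terms produce the exchange term and the diagonal term by which $\St_f(z)$ is defined in~\cite[Lemma~6.2]{lonigro}.

\begin{lemma}\label{lemma:self}
For $\Psi\in\D(K)$, the integral~\eqref{eq:self} converges absolutely almost everywhere and defines an element of $\fock$. Moreover, for all $\nu>0$,
\begin{equation}\label{eq:selfbound}
\bigl\|\St_{f,h}(-\nu)\Psi\bigr\|\leq2\,[f]_\nu[h]_\nu\,\|(K+\nu)\Psi\|.
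\end{equation}
\end{lemma}

\begin{proof}
Set $z=-\nu$ in Eq.~\eqref{eq:bracket} and take the modulus of each term. Drop $\omega(p)$ from the first denominator and $K$ from the second. Multiplying by $|f(p)|$ and integrating, we find, pointwise,
\begin{equation}\label{eq:domination}
\bigl|\St_{f,h}(-\nu)\Psi\bigr|\;\leq\;R(-\nu)\ad(|h|)\;a(|f|)\,|\Psi|\;+\;[f]_\nu[h]_\nu\,(K+\nu)|\Psi|.
\end{equation}
By Lemma~\ref{lemma:a}, each term on the right has norm at most $[f]_\nu[h]_\nu\|(K+\nu)\Psi\|$. This proves both absolute convergence and Eq.~\eqref{eq:selfbound}. For general $z$ the same majorant works up to a constant, because $|t-z|/(t+\nu)$ is bounded above and away from zero for $t\geq0$.
\end{proof}

\begin{definition}\label{def:ham}
Let $f\in\hilb_{-2}$ and $\wt,\lambda\in\mathbb{R}$. The \textit{renormalized model} is the operator on $\fock\oplus\fock$ with domain
\begin{equation}\label{eq:dom}
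\D(\Ht)=\left\{(\Psie,\Psig)\in\D(K)\oplus\fock:\;K\Psig+\lambda\,\ad(f)\Psie\in\fock\right\}
\end{equation}
and action
\begin{equation}\label{eq:ham}
\Ht\begin{pmatrix}\Psie\\\Psig\end{pmatrix}=\begin{pmatrix}
(\wt+K)\Psie+\lambda\displaystyle\int\overline{f(p)}\left(a_p\Psig+\lambda\frac{f(p)}{\omega(p)}\Psie\right)\dd\mu(p)\\[2ex]
K\Psig+\lambda\,\ad(f)\Psie
\end{pmatrix}.
\end{equation}
\end{definition}

To see that this makes sense, we introduce
\begin{equation}
U(z)=\begin{pmatrix}1&0\\-\lambda R(z)\ad(f)&1\end{pmatrix},\qquad\Gt(z)=\wt-z+K-\lambda^2\St_f(z).
\end{equation}
The first operator is bounded on $\fock\oplus\fock$, and the second is defined on $\D(K)$.

\begin{lemma}\label{lemma:triangular}
The operator $\Ht$ is well-defined. For every $z\in\mathbb{C}\setminus[0,\infty)$, $U(z)$ is a bijection from $\D(K)\oplus\D(K)$ onto $\D(\Ht)$, and
\begin{equation}\label{eq:triangular}
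(\Ht-z)\,U(z)=\begin{pmatrix}\Gt(z)&\lambda\,a(f)\\0&K-z\end{pmatrix}.
\end{equation}
Hence $\Ht-z$ is bijective if and only if $\Gt(z):\D(K)\to\fock$ is, and in that case
\begin{equation}\label{eq:resolvent}
(\Ht-z)^{-1}=U(z)\begin{pmatrix}\Gt(z)^{-1}&0\\0&R(z)\end{pmatrix}U(\bar z)^*.
\end{equation}
\end{lemma}

\begin{proof}
Given $\Psie\in\D(K)$ and $\Psig\in\fock$, let $\Phig=\Psig+\lambda R(z)\ad(f)\Psie\in\fock$. Pointwise,
\begin{equation}
(K-z)\Phig=K\Psig+\lambda\,\ad(f)\Psie-z\Psig.
\end{equation}
Thus $(\Psie,\Psig)\in\D(\Ht)$ exactly when $\Phig\in\D(K)$, and the second row of Eq.~\eqref{eq:triangular} holds. The bracket in Eq.~\eqref{eq:ham} equals
\begin{equation}
a_p\Phig-\lambda\left(a_pR(z)\ad(f)\Psie-\frac{f(p)}{\omega(p)}\Psie\right).
\end{equation}
By Lemmas~\ref{lemma:a} and~\ref{lemma:self}, its integral against $\bar f$ converges absolutely to $a(f)\Phig-\lambda\St_f(z)\Psie\in\fock$. This gives the first row. Finally, since $K-z$ is bijective, the triangular matrix is bijective exactly when $\Gt(z)$ is. Inverting it and using $(R(\bar z)\ad(f))^*=a(f)R(z)$ yields Eq.~\eqref{eq:resolvent}.
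\end{proof}

The choice $z=-1$ shows that $\D(\Ht)$ consists of the vectors on the left-hand side of
\begin{equation}\label{eq:original}
\Ht\begin{pmatrix}\Phie\\\Phig-\lambda R(-1)\ad(f)\Phie\end{pmatrix}=\begin{pmatrix}\bigl(\wt+K-\lambda^2\St_f(-1)\bigr)\Phie+\lambda\,a(f)\Phig\\K\Phig+\lambda R(-1)\ad(f)\Phie\end{pmatrix},
\end{equation}
with $\Phie,\Phig\in\D(K)$. This is the definition adopted in~\cite[Theorem~6.6]{lonigro}, so the two operators are the same.

For $f\in\hilb_{-1}$, the operator $H_{f,\we}$ of~\cite[Theorem~5.5]{lonigro} is defined by Eq.~\eqref{eq:original} with $\wt$ replaced by $\we$, and $\St_f(z)$ by $\mathcal{S}_f(z)=a(f)R(z)\ad(f)$.

\subsection{Self-adjointness and approximation by regular models}

\begin{theorem}\label{thm:main}
Let $s\in[1,2]$, $f\in\hilb_{-s}$ and $\wt,\lambda\in\mathbb{R}$. Then:
\begin{enumerate}
\item[(i)] if $f\in\hilb_{-1}$, then $\Ht=H_{f,\we}$ with $\we=\wt+\lambda^2\|f\|_{-1}^2$; if $f\in\hilb$, this is the regular model~\eqref{eq:regular};
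\item[(ii)] $\Ht$ is self-adjoint and bounded from below. For $z\in\mathbb{C}\setminus\mathbb{R}$, the operator $\Gt(z)$ has an inverse of norm at most $|\operatorname{Im}z|^{-1}$, and
\begin{equation}\label{eq:explicit}
\begin{gathered}
(\Ht-z)^{-1}\begin{pmatrix}\Psie\\\Psig\end{pmatrix}=\begin{pmatrix}\Xi\\R(z)\Psig-\lambda R(z)\ad(f)\,\Xi\end{pmatrix},\\
\Xi=\Gt(z)^{-1}\bigl(\Psie-\lambda\,a(f)R(z)\Psig\bigr);
\end{gathered}
\end{equation}
\item[(iii)] there are sequences $\{f^i\}\subset\hilb$ and $\{\we^i\}\subset\mathbb{R}$ such that $H_{f^i,\we^i}\to\Ht$ in the norm resolvent sense;
\item[(iv)] this convergence holds for all sequences $\{f^i\}\subset\hilb$ and $\{\we^i\}\subset\mathbb{R}$ with
\begin{equation}\label{eq:conditions}
\|f^i-f\|_{-s}\to0,\qquad\we^i-\lambda^2\|f^i\|_{-1}^2\to\wt.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\hilb_{-s}$ embeds continuously in $\hilb_{-2}$, we may take $s=2$.

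$(i)$ If $f\in\hilb_{-1}$, the subtracted term in Eq.~\eqref{eq:self} is integrable on its own. Hence $\mathcal{S}_f(z)=\St_f(z)+\|f\|_{-1}^2$ on $\D(K)$, which gives the first claim. If $f\in\hilb$, then $\ad(f)\Psie\in\fock$, so the domain~\eqref{eq:dom} is $\D(K)\oplus\D(K)$. Splitting the integral in Eq.~\eqref{eq:ham} gives Eq.~\eqref{eq:regular}.

$(ii)$ Choose $\nu$ so large that
\begin{equation}\label{eq:small}
2\lambda^2[f]_\nu^2+|\wt|/\nu<1.
\end{equation}
Keeping $\nu$ and $\lambda$ fixed, let $(f,\wt)$ vary in the open set $\mathcal{O}\subset\hilb_{-2}\times\mathbb{R}$ defined by this inequality. We have
\begin{equation}
\Gt(-\nu)=(1-Y)(K+\nu),\qquad Y=\bigl(\lambda^2\St_f(-\nu)-\wt\bigr)R(-\nu).
\end{equation}
Lemma~\ref{lemma:self} gives $\|Y\|<1$. It also shows that $Y$ is norm continuous on $\mathcal{O}$, because $\St_f-\St_h=\St_{f-h,f}+\St_{h,f-h}$. The operator $U(-\nu)$ is norm continuous as well, by Lemma~\ref{lemma:a}. By the Neumann series and Lemma~\ref{lemma:triangular}, the inverse
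\begin{equation}
T=(\Ht+\nu)^{-1}=U(-\nu)\begin{pmatrix}R(-\nu)(1-Y)^{-1}&0\\0&R(-\nu)\end{pmatrix}U(-\nu)^*
\end{equation}
exists, is bounded, and is norm continuous on $\mathcal{O}$.

When $f\in\hilb$, $T$ is the inverse of a symmetric operator by $(i)$, so $T=T^*$. Such points are dense in $\mathcal{O}$, hence $T=T^*$ on all of $\mathcal{O}$. An injective self-adjoint operator has dense range and a self-adjoint inverse. Therefore $\Ht$ is self-adjoint. Since Eq.~\eqref{eq:small} stays true when $\nu$ is increased, there is no spectrum in $(-\infty,-\nu]$.

For nonreal $z$ we now know that $\Ht-z$ is bijective. Lemma~\ref{lemma:triangular} then gives the invertibility of $\Gt(z)$ and Eq.~\eqref{eq:resolvent}, which is Eq.~\eqref{eq:explicit} in matrix form. The bound on $\Gt(z)^{-1}$ holds because this operator is the upper left entry of the resolvent.

$(iii)$--$(iv)$ For nonreal $z$, the resolvent $(\Ht-z)^{-1}=T\bigl(1-(z+\nu)T\bigr)^{-1}$ is norm continuous on $\mathcal{O}$. By $(i)$, we have $H_{f^i,\we^i}=\tilde{H}_{f^i,\wt^i}$ with $\wt^i=\we^i-\lambda^2\|f^i\|_{-1}^2$, and Eq.~\eqref{eq:conditions} says that $(f^i,\wt^i)\to(f,\wt)$. This proves $(iv)$. Sequences satisfying Eq.~\eqref{eq:conditions} exist because $\hilb$ is dense, which proves $(iii)$.
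\end{proof}

\begin{remark}
In the arXiv text of~\cite{lonigro}, the energy shift in $(i)$ is printed as $\we=\wt-\|f\|_{-1}^2$, and similarly in $(iv)$. This is a misprint. Evaluating $\mathcal{S}_f(z)$ and $\St_f(z)$ on the vacuum shows that the definitions given there force the sign and the factor $\lambda^2$ used above.
\end{remark}

\begin{remark}
The decay condition of~\cite{lonigro} compensates for a factor $n$, which is lost when the Cauchy--Schwarz inequality is applied to the sum over the $n$ bosons in the exchange term. In Eq.~\eqref{eq:domination} that sum is left intact and recognized as a creation operator, so no such factor arises.
\end{remark}

The other results of~\cite{lonigro} on this model, including Theorem~5.5 there, are now immediate.

\begin{corollary}\label{cor}
Let $\we,\wt,\lambda\in\mathbb{R}$.
\begin{enumerate}
\item[(i)] For $f\in\hilb_{-1}$, the operator $H_{f,\we}$ is self-adjoint. Its resolvent is given by Eq.~\eqref{eq:explicit}, with $\we-z+K-\lambda^2\mathcal{S}_f(z)$ in place of $\Gt(z)$. If $\{f^i\}\subset\hilb$ and $\|f^i-f\|_{-1}\to0$, then $H_{f^i,\we}\to H_{f,\we}$ in the norm resolvent sense.
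\item[(ii)] For $f\in\hilb_{-2}$, let $\mathfrak{H}^{(n)}$ be the space of pairs with $\Psie$ supported in $X^{n-1}$ and $\Psig$ in $X^n$, where $\Psie=0$ if $n=0$. Then $\Ht$ is the direct sum of its restrictions to these spaces. Each restriction is self-adjoint, and is the norm resolvent limit of the restrictions of the regular models in Theorem~\ref{thm:main}(iv).
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)$ Apply Theorem~\ref{thm:main} with $s=1$ and $\wt=\we-\lambda^2\|f\|_{-1}^2$, noting that $\|f^i\|_{-1}\to\|f\|_{-1}$.

$(ii)$ By Eqs.~\eqref{eq:dom}--\eqref{eq:ham}, the orthogonal projection onto $\mathfrak{H}^{(n)}$ preserves the domain of $\Ht$ and commutes with $\Ht$, for every $f$. It therefore commutes with all the resolvents involved.
\end{proof}

\section{Concluding remarks}

The construction of the renormalized model has been reduced to the Cauchy--Schwarz bound~\eqref{eq:nelson}, the pointwise inequality~\eqref{eq:domination}, and the inversion of a triangular matrix.

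The mass $m>0$ played a minor role. It only ensures that $[\,\cdot\,]_\nu$ is equivalent to $\|\cdot\|_{-2}$ and that $\hilb\subset\hilb_{-1}$. If one merely assumes $\omega>0$, the same proof applies with $\hilb_{-2}$ replaced by the space of all $f$ with $[f]_1<\infty$, and with regular form factors taken in $\hilb\cap\hilb_{-1}$. This recovers the massless rotating-wave case of~\cite{hlv}.

On the other hand, the triangular form~\eqref{eq:triangular} depends on the fact that the atom cannot emit twice in a row. Our argument therefore does not replace those of~\cite{hlv,allv} for the other GSB models treated there. For a general GSB model with form factors in $\hilb_{-1}$, no renormalization is needed: the interaction is a form perturbation of relative bound zero, and we have nothing to add to the known treatment (see~\cite[Proposition~4.2]{lonigro} and~\cite[Section~2.2]{allv}).

\end{document}
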